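\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}

\title[Gauss sums and binomials]{Additive relations among Gauss sums and
permutations built from binomials with unrestricted exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q=p^n$ with $n$ large. We prove that products of boundedly many
normalized Gauss sums over $\F_Q$, attached to characters of order at
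least $Q^\varepsilon$, satisfy no linear relation of bounded length and
small height unless two of the products differ by a root of unity. The
theorem is uniform in $p$ and holds for every individual choice of the
characters. It implies that Gauss sums of unrelated characters are
algebraically independent in bounded degree and small height. We apply it
to maps that are given by a binomial on each cyclotomic class of bounded
index, with exponents of any size. Under conditions on greatest common
divisors, such a map is a permutation only if it is one linearized
binomial composed with a generalized cyclotomic permutation. We also
determine how the exponents of two binomials with the same value
distribution are related. The proof rests on a central limit theorem for
the $p$-adic valuations of the Galois conjugates of a product of Gauss
sums.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

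Let $Q=p^n$ be a prime power and put $N=Q-1$. A basic problem on
permutation polynomials is to decide which binomials induce a bijection of
$\F_Q$. Over prime fields, Masuda and Zieve \cite{MZ09} showed that
$X^r+aX^s$ can do so only when $\gcd(r-s,N)$ has size at least about
$\sqrt p$. Over $\F_{q^e}$, the binomials $X^r(X^{d(q-1)}+a)$ were
classified for $d=1$ by Fan \cite{Fan26} and by Ni, Pang, Yu and Yuan
\cite{NPYY26}, and for $d=2$ by Tang and Fan \cite{TF26}. In these problems
the exponent $r$ may be as large as the field, so the usual application of
Weil's bound gives nothing. The proofs in \cite{Fan26,TF26} recover the
digits of $r$ from Hermite power sums chosen for the family at hand.

Those power sums are the reductions modulo $p$ of sums of Jacobi sums. A
permutation binomial therefore yields a linear relation among products of
Gauss sums, and so does a permutation assembled from several binomials, or
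a pair of binomials with the same values. This leads to the question of
which additive relations Gauss sums can satisfy. Multiplicative relations
go back to Hasse and Davenport and were studied by Yamamoto \cite{Yam66}.
Katz \cite[Theorem~9.5]{Kat88} and Rojas-Le\'on \cite{RL22} proved joint
equidistribution theorems for Gauss sums of fixed monomials in variable
characters. These exclude unexpected relations for most characters, but
they do not treat a given tuple of characters, or exponents that grow
freely with the field. We treat both, in every field of large degree over
its prime field.

\subsection{Main results}
For a nontrivial character $\chi$ of $\F_Q^\times$ put
\[
 G(\chi):=Q^{-1/2}\sum_{x\in\F_Q^\times}\chi(x)
          \exp\bigl(2\pi i\operatorname{Tr}_{\F_Q/\F_p}(x)/p\bigr).
\]
Two products of such sums are \emph{equivalent} if their quotient is a root
of unity.

\begin{theorem}\label{thm:main}
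For every $M\geqslant1$ and $\varepsilon>0$ there are $n_0$ and $\delta>0$
such that the following holds for all primes $p$ and all $n\geqslant n_0$.
Let $\Gamma_1,\dots,\Gamma_l$, with $l\leqslant M$, be pairwise
inequivalent products, each having at most $M$ factors $G(\chi)$ with
$\chi$ of order at least $Q^\varepsilon$. If $u_1,\dots,u_l$ are algebraic
integers, not all zero, whose conjugates have absolute value at most
$p^{\delta\sqrt n}$, then
\[
 u_1\Gamma_1+\dots+u_l\Gamma_l\ne0 .
\]
\end{theorem}

The empty product is allowed. The proof also gives a criterion for
equivalence (Proposition~\ref{prop:clt}), with the following consequence.

\begin{corollary}\label{cor:independent}
For every $M\geqslant1$ and $\varepsilon>0$ there are $H$, $n_0$ and
$\delta>0$ such that the following holds for all $p$ and all
$n\geqslant n_0$. Let $\chi_1,\dots,\chi_k$, with $k\leqslant M$, have
order at least $Q^\varepsilon$. Suppose that a relation
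\[
 \chi_i^{\,c}=\chi_j^{\,c'p^s},\qquad p\nmid cc',\quad |c|,|c'|\leqslant H,
\]
holds only when $i=j$ and $c=c'$. Then $(G(\chi_1),\dots,G(\chi_k))$ is not
a zero of any nonzero polynomial of degree at most $M$ with coefficients as
in Theorem~\ref{thm:main}.
\end{corollary}

We now turn to binomials $aX^r+bX^s$ with $ab\ne0$ and $r,s\geqslant1$.
Call such a binomial \emph{$M$-admissible} if
\begin{equation}\label{eq:admissible}
 \gcd(r-s,N)\leqslant M,\qquad
 \gcd(r,N)\leqslant Q^{1/3},\qquad \gcd(s,N)\leqslant Q^{1/3}.
\end{equation}
A \emph{generalized cyclotomic mapping} fixes $0$ and is given by a
monomial on each coset of a subgroup of $\F_Q^\times$. There is an
elementary criterion for such a mapping to be a permutation \cite{Wan13}.
Our next theorem allows a binomial on each coset.

\begin{theorem}\label{thm:piecewise}
For every $M$ there is $n_0$ such that the following holds for all $p$ and
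all $n\geqslant n_0$. Let $U$ be a subgroup of $\F_Q^\times$ of index at
most $M$. Let $f(0)=0$, and on each coset of $U$ let $f$ be given by a
monomial or by an $M$-admissible binomial, with at least one binomial
occurring. Then $f$ permutes $\F_Q$ if and only if there are a permutation
$L(X)=zX^{p^j}+X$ and a generalized cyclotomic permutation $h$ such that, on
every coset, $f$ is given by a binomial whose two terms equal $zh(x)^{p^j}$
and $h(x)$. In particular $f=L\circ h$.
\end{theorem}

Both exponents may change from one coset to the next. For a single binomial
only the first condition in \eqref{eq:admissible} is needed.

\begin{corollary}\label{cor:binomial}
Suppose that $\gcd(r-s,N)\leqslant M$, that $a\ne0$, and that $n$ is large
in terms of $M$. Then $X^r+aX^s$ permutes $\F_Q$ if and only if
$\gcd(s,N)=1$ and, for some $j$, we have $r\equiv p^js\pmod N$ and $-a$ is
not a $(p^j-1)$-th power in $\F_Q$.
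\end{corollary}

The last application compares two binomials.

\begin{theorem}\label{thm:values}
For every $M$ there are $H$ and $n_0$ such that the following holds for all
$p$ and all $n\geqslant n_0$. Let $aX^r+bX^s$ and $a'X^{r'}+b'X^{s'}$ be
$M$-admissible and take each value of $\F_Q$ equally often. Suppose that
there is no congruence $cr\equiv c'p^js\pmod N$ with
$0<|c|,|c'|\leqslant H$. Then, after interchanging $r'$ and $s'$ if
necessary, there are $i,j$ with
\[
 p^ir's\equiv p^jrs',\qquad (p^i-1)s\equiv(p^j-1)r\pmod N .
\]
\end{theorem}

For $i=j=0$ the two pairs of exponents are proportional. Other values do
occur. If $L=aX^{p^i}+bX^{p^j}$ and $L^*$ is its adjoint for the trace
form, then $L-y$ and $L^*-y$ have kernels of equal size. Hence $L(x)/x$ and
$L^*(x)/x$ take each value equally often on $\F_Q^\times$; compare
\cite{Blu04}.

For fixed $q$ and $d$, Corollary~\ref{cor:binomial} classifies the
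permutation binomials $X^r(X^{d(q-1)}+a)$ of $\F_{q^e}$ for all large $e$.
We do not obtain the classification when $e$ is fixed and $q$ grows,
because the number of Gauss sums involved is then unbounded. The constants
$n_0$, $\delta$ and $H$ come from a compactness argument and are not
computed.

\subsection{Ideas of the proofs}
In a vanishing sum, the least $p$-adic valuation is attained by two terms,
and this remains true after applying any Galois automorphism $\sigma$.
Stickelberger's theorem writes the valuation of a Gauss sum as a sum of $n$
digits; see \cite{EHKX99} for its use with binomials. We show that, for
random $\sigma$, the valuation of the quotient of two inequivalent products
is spread out on the scale $\sqrt n$. Equal valuations are then rare, and
Theorem~\ref{thm:main} follows.

For one Gauss sum this resembles Kac's central limit theorem for
$\sum_i\phi(2^ix)$ \cite{Kac46}. For several, we must control the digits of
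$t\alpha_1,\dots,t\alpha_k$ jointly, where the $\alpha_j$ are arbitrary.
The moments count solutions of equations $\sum_\nu p^{i_\nu}b_\nu=0$ in
$\Q/\Z$. When each $i_\nu$ is confined to a short interval, a determinant
estimate replaces such an equation by one over $\Z$. Two terms of the new
equation have the same valuation, which fixes a difference
$i_\nu-i_{\nu'}$. Repeating this step shows that only pairings contribute,
and these produce the Gaussian moments.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:relations}
studies relations among Frobenius conjugates of characters.
Section~\ref{sec:clt} proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:independent}, and Section~\ref{sec:binomials} proves the
results on binomials.

\section{Preliminaries}\label{sec:prelim}

Each theorem is proved by ruling out a sequence of counterexamples with
$n\to\infty$. All objects, including $p$, may depend on $n$.
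\emph{Bounded} means bounded along the sequence, and implied constants do
not depend on $n$. We pass to subsequences freely and assume that $n$ is
large.

Fix a valuation $v$ of $\overline\Q\subset\mathbb C$ with $v(p)=1$, and let
$\omega$ be the associated Teichm\"uller character of $\F_Q^\times$. Put
$A=\frac1N\Z/\Z$. For $\alpha\in A$ write $\chi_\alpha=\omega^{-N\alpha}$
and $G(\alpha)=G(\chi_\alpha)$. The \emph{conjugates} of $\alpha$ are the
elements $p^i\alpha$ with $i\in\Z/n\Z$. We call $\alpha$ \emph{large} if
$\ord(\alpha)\geqslant Q^\varepsilon$ for some fixed $\varepsilon>0$. For
$\alpha\ne0$,
\begin{equation}\label{eq:basic}
 G(p\alpha)=G(\alpha),\qquad G(\alpha)G(-\alpha)=\pm1 .
\end{equation}
We also use the standard facts
\begin{equation}\label{eq:gcd}
 \gcd(p^i-1,N)<\sqrt Q\ \ (n\nmid i),\qquad
 \gcd(p^i+1,N)\in\{1,2\}\cup\{p^g+1:2g\mid n\}.
\end{equation}

Write $\e(x)=\exp(2\pi ix)$. Let $\psi(x)=\{x\}-\frac12$ for $x\notin\Z$,
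and $\psi(x)=0$ for $x\in\Z$. Define
\[
 \phi(x):=\frac{p\psi(x)-\psi(px)}{p-1}
 =\sum_{p\nmid c}\frac{\rho}{c}\,\e(cx),\qquad
 \rho:=\frac{-p}{2\pi i(p-1)} .
\]
Let $\phi_J$ be the partial sum over $|c|\leqslant J$, and let $\|x\|$ be
the distance from $x$ to $\Z$. The usual estimate for the Fourier series of
$\psi$ gives
\begin{equation}\label{eq:truncation}
 |\phi(x)-\phi_J(x)|\ll
 \min\Bigl(1,\frac1{J\|x\|}\Bigr)+\min\Bigl(1,\frac1{J\|px\|}\Bigr).
\end{equation}

Choose $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ at random for the Haar
measure. It acts on roots of unity by an exponent $t$, which is uniform in
$\widehat\Z^\times$, and $\sigma G(\alpha)/G(t\alpha)$ is a root of unity.
Stickelberger's theorem \cite[Section~11.2]{BEW98} states that
$v(\sqrt Q\,G(\alpha))=\sum_{i=0}^{n-1}\{p^i\alpha\}$. Therefore
\begin{equation}\label{eq:stickelberger}
 v(\sigma G(\alpha))=\sum_{i\in\Z/n\Z}\psi(tp^i\alpha)
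 =\sum_{i\in\Z/n\Z}\phi(tp^i\alpha)\qquad(\alpha\ne0).
\end{equation}

\begin{lemma}\label{lem:average}
Let $t_0$ be a unit modulo $m\geqslant1$, and let $\E_0$ be expectation
conditional on $t\equiv t_0\pmod m$. For $\beta\in\Q/\Z$,
\[
 |\E_0\,\e(t\beta)|\leqslant\frac1{\varphi(\ord(m\beta))}
 \ll\ord(m\beta)^{-1/2}.
\]
\end{lemma}
\begin{proof}
The average is a product over primes $\ell$. Let $\ell^a$ and $\ell^b$ be
the exact powers of $\ell$ dividing $\ord(\beta)$ and $m$. The factor at
$\ell$ has absolute value $1$ if $a\leqslant b$, and it vanishes if
$a>b\geqslant1$. If $b=0$, it is a normalized Ramanujan sum of absolute
value at most $1/\varphi(\ell^a)$.
\end{proof}

\section{Relations among conjugates}\label{sec:relations}

\subsection{Two terms}

\begin{lemma}\label{lem:pairs}
Let $\alpha,\alpha'\in A$ have order at least $Q^\varepsilon$. Consider the
triples $(c,c',s)$ with $p\nmid cc'$, $|c|,|c'|\leqslant n^3$,
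$s\in\Z/n\Z$ and
\[
 \ord(c\alpha+c'p^s\alpha')\leqslant Q^{\varepsilon/8}.
\]
They all have the same value of $|c/c'|$, and the number of values of $s$
among them is bounded in terms of $\varepsilon$.
\end{lemma}
\begin{proof}
Let $(c,c',s)$ and $(d,d',s')$ be two such triples. Eliminating $\alpha$
shows that $(dc'p^s-cd'p^{s'})\alpha'$ has order at most
$Q^{\varepsilon/4}$. Hence $dc'p^{s-s'}\equiv cd'$ modulo a divisor
$N_1\geqslant Q^{3\varepsilon/4}$ of $N$.

By Dirichlet's theorem there is $b$ with
$1\leqslant b\leqslant\lceil2/\varepsilon\rceil$ and
$b(s-s')\equiv w\pmod n$, where $|w|\leqslant\varepsilon n/2$. We may
assume $w\geqslant0$, by interchanging the triples. Then
\[
 (dc')^bp^w\equiv(cd')^b\pmod{N_1}.
\]
Both sides have absolute value at most $n^{6b}Q^{\varepsilon/2}<N_1/2$, so
they are equal. Since $p\nmid cd'$, we obtain $w=0$ and $|dc'|=|cd'|$.
Finally, $b(s-s')\equiv0\pmod n$ leaves boundedly many values of $s-s'$.
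\end{proof}

For $\alpha=\alpha'$ the triple $(1,-1,0)$ occurs, so every triple has
$|c|=|c'|$.

Now let $\alpha_1,\dots,\alpha_k$ be large, with $k$ fixed. Put
\[
 \Lambda:=\{1,\dots,k\}\times\Z/n\Z,\qquad \beta_{(j,i)}:=p^i\alpha_j .
\]
The \emph{shift} of $\Lambda$ is the map $(j,i)\mapsto(j,i+1)$.

\begin{lemma}\label{lem:clusters}
Let $P=p$ or $P=2$. Along a subsequence there are an integer
$m\leqslant P^{O(1)}$ prime to $p$ and a shift-invariant partition of
$\Lambda$ into sets of bounded size, called \emph{clusters}, with the
following properties.
\begin{enumerate}
\item[(a)] For each cluster $\cK$ there is $\xi\in\Q/\Z$ such that
\[
 \beta_\lambda=c_\lambda\xi+\gamma_\lambda\qquad(\lambda\in\cK),
\]
where the $c_\lambda$ are bounded integers prime to $p$ and
$m\gamma_\lambda=0$. Within one orbit of the shift, these data are obtained
from those of a single cluster by multiplying $\xi$ and the
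$\gamma_\lambda$ by a power of $p$.
\item[(b)] Fix $R$. For large $n$, if $p\nmid cc'$, $|c|,|c'|\leqslant R$
and $\ord(c\beta_\lambda+c'\beta_{\lambda'})\leqslant P^R$, then $\lambda$
and $\lambda'$ lie in one cluster and $cc_\lambda+c'c_{\lambda'}=0$. In
particular $m(c\beta_\lambda+c'\beta_{\lambda'})=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $\lambda$ and $\lambda'$ \emph{$R$-linked} if they satisfy the
hypothesis of (b) for some $c,c'$. This relation is shift-invariant. Let
$\nu_R(n)$ be the number of shift orbits of $R$-linked pairs. By
Lemma~\ref{lem:pairs}, the integer $\limsup_n\nu_R(n)$ is bounded
independently of $R$. Choose $H\geqslant2$ maximizing it, and a subsequence
on which $\nu_H(n)$ equals this maximum. For each fixed $R\geqslant H$ and
large $n$, the $R$-linked pairs are then exactly the $H$-linked pairs. Two
successive $H$-links give an $H^2$-link, so being $H$-linked is an
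equivalence relation. Its classes are the clusters, and they have bounded
size.

Choose a cluster $\cK$ in each of the at most $k$ shift orbits, and
$\lambda_0\in\cK$. Let $T$ be the product of the integers in $[1,H]$ prime
to $p$, and choose $\xi$ with $T\xi=\beta_{\lambda_0}$. For
$\lambda\in\cK$, take $c,c'$ linking $\lambda$ to $\lambda_0$, and put
\[
 c_\lambda:=-c'T/c,\qquad \gamma_\lambda:=\beta_\lambda-c_\lambda\xi .
\]
Then $c\gamma_\lambda=c\beta_\lambda+c'\beta_{\lambda_0}$, so the order of
$\gamma_\lambda$ is prime to $p$ and at most $HP^H$. Let $m$ be the least
common multiple of these orders, and transport the data to the other
clusters. This proves (a).

In (b), the indices lie in one cluster, and
$(cc_\lambda+c'c_{\lambda'})\xi$ has order at most $P^{O(1)}$. The integer
$cc_\lambda+c'c_{\lambda'}$ is bounded and
$\ord(\xi)\geqslant Q^\varepsilon$, so this integer is zero.
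\end{proof}

Unless we say otherwise, clusters are formed with $P=p$. For $\lambda$ in a
cluster $\cK$ put
\[
 Z_\lambda:=\{x\in\mathbb R/\Z:c_\lambda x+\gamma_\lambda=0\},\qquad
 \mu_\lambda:=\sgn(c_\lambda)\mathbf1_{Z_\lambda}.
\]
Thus $Z_\lambda$ is a coset of the subgroup of order $|c_\lambda|$, and
$\mu_\lambda$ has total mass $c_\lambda$. We call $\cK$ \emph{balanced} if
$\sum_{\lambda\in\cK}\mu_\lambda=0$. Balance is constant on each shift
orbit, since multiplication by $p$ permutes the points of order prime to
$p$. Note also that
\begin{equation}\label{eq:meet}
 \beta_\lambda=c_\lambda(\xi-x)\qquad\text{for every }x\in Z_\lambda .
\end{equation}
Consequently, if $Z_\lambda$ meets $Z_{\lambda'}$ within a cluster, then
$c_{\lambda'}\beta_\lambda=c_\lambda\beta_{\lambda'}$. If moreover
$c_{\lambda'}=-c_\lambda$, then $\beta_{\lambda'}=-\beta_\lambda$.

\subsection{Many terms}
A \emph{pattern} is a partition of $\{1,\dots,K\}$ into blocks, together
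with prescribed values of the differences $i_\nu-i_{\nu'}$ within each
block. At most $n^l$ tuples $(i_1,\dots,i_K)\in\{0,\dots,n-1\}^K$ obey a
pattern with $l$ blocks.

\begin{lemma}\label{lem:merge}
Let $b_1,\dots,b_K\in A$ be large, with $K$ fixed. There are boundedly many
patterns, none having a block of size one, such that every tuple in
$\{0,\dots,n-1\}^K$ with
\begin{equation}\label{eq:null}
 \ord\bigl(p^{i_1}b_1+\dots+p^{i_K}b_K\bigr)\leqslant n^{2K}
\end{equation}
obeys one of them.
\end{lemma}
\begin{proof}
Suppose $\ord(b_\nu)\geqslant Q^\varepsilon$ for all $\nu$. Divide the
range of each index into boundedly many intervals of length at most
$\varepsilon n/(2K)$. Fix one interval for each index. After replacing the
$b_\nu$ by conjugates, we may assume
$0\leqslant i_\nu\leqslant\varepsilon n/(2K)$.

Consider the solutions of \eqref{eq:null} in this range that obey a given
pattern with $l$ blocks, one of which is a singleton. If $x_B$ is the least
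$i_\nu$ in the block $B$, the sum in \eqref{eq:null} has the form
$\sum_Bp^{x_B}b_B$, with $b_B$ depending only on the pattern. We claim that
the vectors $(p^{x_B})_B$ do not span $\Q^l$. Otherwise $l$ of them have a
determinant $\Delta$ with $0<|\Delta|\leqslant K!\,Q^{\varepsilon/2}$. By
Cramer's rule, each $\Delta b_B$ is an integer combination of $l$ elements
of order at most $n^{2K}$. Hence
\[
 \ord(b_B)\leqslant K!\,Q^{\varepsilon/2}n^{2K^2}<Q^\varepsilon ,
\]
which is false for the singleton block.

All these solutions therefore satisfy one equation $\sum_Bw_Bp^{x_B}=0$,
with integers $w_B$ not all zero. Two nonzero terms must have the same
valuation, so $x_B-x_{B'}=v(w_{B'})-v(w_B)$ for some $B\ne B'$. Each
solution thus obeys one of at most $K^2$ patterns with $l-1$ blocks. Start
from the pattern with $K$ singletons, and repeat this step as long as a
singleton remains. The process ends after at most $K$ steps.
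\end{proof}

\section{The distribution of valuations}\label{sec:clt}

\subsection{A dichotomy}

\begin{proposition}\label{prop:clt}
Let $\Gamma=G(\alpha_1)\cdots G(\alpha_k)$, where $k$ is fixed and the
$\alpha_j$ are large, and form the clusters of Lemma~\ref{lem:clusters}.
\begin{enumerate}
\item[(i)] If all clusters are balanced, then $\Gamma$ is a root of unity.
\item[(ii)] If for every $n$ some cluster is unbalanced, then
\[
 \lim_{\delta\to0}\ \limsup_{n\to\infty}\
 \Prob\bigl(|v(\sigma\Gamma)|\leqslant\delta\sqrt n\bigr)=0 .
\]
\end{enumerate}
In particular, for large $n$, the product $\Gamma$ is a root of unity if
and only if all clusters are balanced.
\end{proposition}

\begin{proof}
Put $\Phi=v(\sigma\Gamma)$. By \eqref{eq:stickelberger},
\[
 \Phi=\sum_{\lambda\in\Lambda}\phi(t\beta_\lambda)
     =\sum_{\cK}F_{\cK}(t\xi_{\cK}),\qquad
 F_{\cK}(x):=\sum_{\lambda\in\cK}\phi(c_\lambda x+t\gamma_\lambda).
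\]
The function $F_{\cK}$ depends on $t$ only modulo $m$. Its $l$-th Fourier
coefficient is zero if $p\mid l$. For $p\nmid l$ it equals
$(\rho/l)\,\sigma B_{\cK}(l)$, where
\[
 B_{\cK}(l):=\sum_{\lambda\in\cK,\ c_\lambda\mid l}
   c_\lambda\,\e\bigl((l/c_\lambda)\gamma_\lambda\bigr)
 =\sum_x\sum_{\lambda\in\cK}\mu_\lambda(x)\,\e(-lx).
\]

\emph{The balanced case.}
Here all Fourier coefficients of $F_{\cK}$ vanish. This function is
piecewise constant and equals the mean of its one-sided limits at every
point, so it is identically zero. Hence $v(\sigma\Gamma)=0$ for all
$\sigma$. Since $\Gamma$ is integral away from $p$, it is an algebraic
integer. All its conjugates have absolute value one, and Kronecker's
theorem gives (i).

\emph{Truncation.}
We turn to (ii). Put $\Phi_J=\sum_\lambda\phi_J(t\beta_\lambda)$. The
points $t\beta_\lambda$ and $pt\beta_\lambda$ are uniform among the points
of one order $o\geqslant2^{\varepsilon n}$. By M\"obius inversion, each
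lies within $n^{-3/2}$ of zero with probability
$O(n^{-3/2}+o^{-1/2})$. Thus \eqref{eq:truncation} gives
$\E|\Phi-\Phi_{n^3}|\ll n^{-1/2}$.

For fixed $J$ we have
\[
 \E|\Phi_{n^3}-\Phi_J|^2\ll\sum_{\lambda,\lambda'}\
 \sum_{\substack{J<|c|,|c'|\leqslant n^3\\ p\nmid cc'}}
 \frac{|\E\,\e(t(c\beta_\lambda+c'\beta_{\lambda'}))|}{|cc'|}.
\]
By Lemma~\ref{lem:average}, the terms in which
$c\beta_\lambda+c'\beta_{\lambda'}$ has order greater than
$Q^{\varepsilon/8}$ contribute $o(1)$. By Lemma~\ref{lem:pairs}, the other
terms involve $O(n)$ pairs $(\lambda,\lambda')$, and each pair determines
$|c/c'|$. As $2/|cc'|\leqslant c^{-2}+c'^{-2}$, they contribute $O(n/J)$.
Therefore
\begin{equation}\label{eq:tail}
 \limsup_n\Prob\bigl(|\Phi-\Phi_J|>\delta\sqrt n\bigr)\ll\frac1{J\delta^2}.
\end{equation}

\emph{Moments.}
Fix $J$ and $K\geqslant1$, and condition on the class of $t$ modulo $m$.
The estimates below are uniform in this class. A \emph{frequency} is a pair
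$(\lambda,c)$ with $p\nmid c$ and $|c|\leqslant J$. Summing over $K$-tuples
of frequencies gives
\begin{equation}\label{eq:moment}
 \E_0\Phi_J^K=\sum\frac{\rho^K}{c_1\cdots c_K}\,
 \E_0\,\e\Bigl(t\sum_{\nu=1}^Kc_\nu\beta_{\lambda_\nu}\Bigr).
\end{equation}
Call two frequencies \emph{matched} if
$m(c\beta_\lambda+c'\beta_{\lambda'})=0$. By Lemma~\ref{lem:clusters}(b),
this means that $\lambda,\lambda'$ lie in one cluster and
$cc_\lambda+c'c_{\lambda'}=0$. Let $F_{\cK,J}$ be defined like $F_{\cK}$,
with $\phi_J$ in place of $\phi$. Then
\[
 \sum_{\text{matched}}\frac{\rho^2}{cc'}\,
 \e\bigl(t(c\beta_\lambda+c'\beta_{\lambda'})\bigr)
 =\sum_{\cK}\int_0^1F_{\cK,J}(x)^2\,dx=:nV .
\]
The number $V$ is bounded and depends only on $t$ modulo $m$. A frequency
is matched with boundedly many others, so $O(n^{K/2-1})$ tuples can be split
into matched pairs in more than one way. For even $K$, the tuples that can
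be so split therefore contribute
\[
 (K-1)!!\,(nV)^{K/2}+O(n^{K/2-1})
\]
to \eqref{eq:moment}. For odd $K$ there are none.

We show that all other tuples contribute $o(n^{K/2})$. Write
$\lambda_\nu=(j_\nu,i_\nu)$, fix the $j_\nu$ and $c_\nu$, and put
$b_\nu=mc_\nu\alpha_{j_\nu}$. These elements are large. By
Lemma~\ref{lem:average}, a tuple contributes
\[
 \ll\ord\bigl(p^{i_1}b_1+\dots+p^{i_K}b_K\bigr)^{-1/2}.
\]
The tuples violating \eqref{eq:null} contribute $O(1)$ in total. The rest
obey the patterns of Lemma~\ref{lem:merge}. Patterns with fewer than $K/2$
blocks contribute $O(n^{(K-1)/2})$.

It remains to treat a pattern with $K/2$ blocks of size two, one of which
is not matched. Fix the indices outside that block. The sum then has the
form $p^xb+b'$, where $x$ is the one remaining variable, and
$\log_p\ord(b)\to\infty$ by Lemma~\ref{lem:clusters}(b). If this sum has
order at most $R$ for both $x$ and $x'>x$, then
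$\ord(b)\leqslant p^{x'-x}R^2$. For fixed $R$ there are thus $o(n)$ such
values of $x$, and
\[
 \sum_x\ord(p^xb+b')^{-1/2}\leqslant o(n)+nR^{-1/2},
\]
uniformly in $b'$. Since $R$ is arbitrary, the pattern contributes
$o(n^{K/2})$.

The conditional moments of $\Phi_J/\sqrt n$ thus differ by $o(1)$ from
those of a centered normal law of variance $V$. Apply the method of moments
along subsequences on which $V$ converges. For fixed $\delta,\eta>0$ it
gives
\begin{equation}\label{eq:normal}
 \Prob\bigl(|\Phi_J|\leqslant2\delta\sqrt n\ \big|\ t\bmod m\bigr)
 \leqslant\frac{2\delta}{\eta}+o(1)\qquad\text{whenever }V\geqslant\eta^2 .
\end{equation}

\emph{The variance.}
By shift-invariance there are $\gg n$ unbalanced clusters. For each of
them, $\sum_\lambda\mu_\lambda$ is a nonzero function supported on at most
$T$ points of order prime to $p$, where $T$ is bounded. By the Vandermonde
determinant, $B_{\cK}(l)\ne0$ for some $l\in\{1,\dots,T\}$, and also for
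some $l\in\{1,1+p,\dots,1+(T-1)p\}$. Use the first set when $p>T$ and the
second otherwise. We obtain a bounded $l_{\cK}$, prime to $p$, with
$B:=B_{\cK}(l_{\cK})\ne0$.

The number $B$ is an algebraic integer with bounded conjugates. Since
$\E\log|\sigma B|\geqslant0$, we have
$\Prob(|\sigma B|<\eta)\ll1/\log(1/\eta)$ for $0<\eta<1/2$. When $J$
exceeds every $l_{\cK}$, the functions $F_{\cK,J}$ and $F_{\cK}$ have the
same $l_{\cK}$-th coefficient. Parseval's identity then gives
\[
 V\gg\frac1n\sum_{\cK\text{ unbalanced}}|\sigma B_{\cK}(l_{\cK})|^2 .
\]
By Markov's inequality, at least half of these summands are at least
$\eta^2$, except with probability $O(1/\log(1/\eta))$. Combining this with
\eqref{eq:tail} and \eqref{eq:normal}, we find
\[
 \limsup_n\Prob\bigl(|\Phi|\leqslant\delta\sqrt n\bigr)
 \ll\frac1{J\delta^2}+\frac\delta\eta+\frac1{\log(1/\eta)},
\]
with an implied constant independent of $J$, $\delta$ and $\eta$. Let
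$J\to\infty$ and take $\eta=\sqrt\delta$. This proves (ii).
\end{proof}

\subsection{Proof of the independence theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a sequence of vanishing sums with $n\to\infty$ and $\delta\to0$.
Remove the terms with $u_\nu=0$, and arrange that the numbers of terms and
factors are constant. The norm of $u_\nu$ is a nonzero integer, so
\[
 v(\sigma u_\nu)\geqslant0,\qquad \E\,v(\sigma u_\nu)\leqslant\delta\sqrt n .
\]
Hence $v(\sigma u_\nu)/\sqrt n$ tends to zero in probability. For every
$\sigma$, two terms of the conjugate sum have the same valuation. That is,
\[
 v\bigl(\sigma(\Gamma_\nu/\Gamma_{\nu'})\bigr)
 =v(\sigma u_{\nu'})-v(\sigma u_\nu)
\]
for some $\nu\ne\nu'$. By \eqref{eq:basic}, the quotient
$\Gamma_\nu/\Gamma_{\nu'}$ is, up to sign, a product as in
Proposition~\ref{prop:clt}. It is not a root of unity, so it has an
unbalanced cluster. By part (ii), each of the boundedly many possible
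equalities has probability tending to zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:independent}]
By Theorem~\ref{thm:main}, it suffices to show that distinct monomials of
degree at most $M$ are inequivalent. Take a sequence with $n,H\to\infty$.
Up to sign, the quotient of two distinct monomials is a nonempty product in
which, for each $i$, at most one of $G(\chi_i)$ and $G(\chi_i^{-1})$
appears. By \eqref{eq:meet} and the hypothesis, two sets $Z_\lambda$ and
$Z_{\lambda'}$ in a cluster can meet only if $c_\lambda=c_{\lambda'}$. So no
cluster is balanced, and Proposition~\ref{prop:clt} applies.
\end{proof}

\section{Binomials}\label{sec:binomials}

We use Theorem~\ref{thm:main} as follows. Suppose that a bounded sum of
products of Gauss sums of large characters vanishes, the coefficients being
roots of unity. Then the subsum over each equivalence class of products
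vanishes.

Call $\alpha,\beta\in A$ \emph{related} if $c\alpha=c'p^j\beta$ for some $j$
and some bounded $c,c'$ prime to $p$. After passing to a subsequence, any
two elements under consideration are either related or \emph{unrelated},
meaning that they are related along no subsequence. Being related is an
equivalence relation. It is unaffected by adding an element of bounded
order or multiplying by a bounded nonzero integer.

\subsection{Three lemmas}

\begin{lemma}\label{lem:expansion}
Let $C=x_0U$, where $U$ has index $I$ in $\F_Q^\times$. Let $ab\ne0$ and
$0\ne\kappa\in A$. With $\chi_\kappa(0)=0$ and $G(0)=-Q^{-1/2}$, we have
\begin{equation}\label{eq:expansion}
 \frac{I\,G(\kappa)}{\sqrt Q}\sum_{x\in C}\overline{\chi_\kappa}(ax^r+bx^s)
 =\sum_{\substack{\alpha+\beta=\kappa\\ I(r\alpha+s\beta)=0}}
 \overline{\chi_\alpha}(ax_0^r)\,\overline{\chi_\beta}(bx_0^s)\,
 G(\alpha)G(\beta).
\end{equation}
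\end{lemma}
\begin{proof}
Let $\theta$ be the additive character used to define $G$. Then
\[
 \sqrt Q\,G(\kappa)\overline{\chi_\kappa}(y+z)
 =\sum_{w\ne0}\chi_\kappa(w)\theta(wy)\theta(wz).
\]
For $u\ne0$ we have
$\theta(u)=\frac{\sqrt Q}N\sum_\alpha G(\alpha)\overline{\chi_\alpha}(u)$.
Insert this twice, with $y=ax^r$ and $z=bx^s$, and sum over $w$ and $x$.
\end{proof}

Suppose that $I$ and $\gcd(r-s,N)$ are bounded. Any two pairs in
\eqref{eq:expansion} differ by $(\gamma,-\gamma)$ with $I(r-s)\gamma=0$, so
there are boundedly many pairs. Moreover $I(s-r)\alpha=Is\kappa$ and
$I(r-s)\beta=Ir\kappa$. If the binomial is admissible and
$\ord(\kappa)\gg N$, it follows that every $\alpha$ and $\beta$ in
\eqref{eq:expansion} has order $\gg Q^{2/3}$.

\begin{lemma}\label{lem:matching}
Let $\alpha,\beta,\alpha',\beta'$ have order at least $Q^{3/5}$, and let
$G(\alpha)G(\beta)$ and $G(\alpha')G(\beta')$ be equivalent. Assume one of
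the following:
\begin{enumerate}
\item[(i)] $\alpha$ and $\beta$ are unrelated;
\item[(ii)] $\beta$ is a conjugate of $\alpha$;
\item[(iii)] for some $j$, the element $p^j\alpha+\beta$ is nonzero and has
bounded order.
\end{enumerate}
Then $\alpha'$ and $\beta'$ are, in some order, a conjugate of $\alpha$ and
a conjugate of $\beta$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:clt}, all clusters of
$(\alpha,\beta,-\alpha',-\beta')$ are balanced. A cluster contains at most
one conjugate of each of the four entries. Otherwise
Lemma~\ref{lem:pairs} and \eqref{eq:gcd} would bound the order of that
entry by $p^{O(1)}\sqrt Q$. Recall that $\mu_{\lambda'}=-\mu_\lambda$
implies $\beta_{\lambda'}=-\beta_\lambda$.

In case (i), \eqref{eq:meet} shows that the set $Z$ belonging to $\alpha$
meets no set belonging to a conjugate of $\beta$. By balance it meets a set
belonging to a conjugate of $-\alpha'$ or $-\beta'$. So $\alpha$ is related
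to one of $\alpha',\beta'$, and the same holds for $\beta$. As $\alpha$ and
$\beta$ are unrelated, each is related to exactly one, and these are
different. Balance now forces the function $\mu$ of $\alpha$ to be opposite
to that of its partner, and likewise for $\beta$.

In the other two cases consider the cluster of $\beta$, which contains a
conjugate of $\alpha$. In case (ii) these two members contribute
$2\mu_\lambda$. The only way for at most two signed indicator functions to
cancel this is that both equal $-\mu_\lambda$.

In case (iii) the two members have opposite coefficients $c_\lambda$, by
Lemma~\ref{lem:clusters}(b), and disjoint sets $Z_\lambda$, by
\eqref{eq:meet}. Their contribution is nonzero and has total mass zero.
Hence both primed entries occur in the cluster, with opposite coefficients.
Their sets are distinct cosets of one subgroup, and so are disjoint.
Comparing positive and negative parts gives the assertion.
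\end{proof}

\begin{lemma}\label{lem:weil}
Let $ax^r+bx^s$, with $ab\ne0$ and $\gcd(r-s,N)$ bounded, be injective on a
coset $C$ of a subgroup of bounded index $I$. Suppose that
$cr\equiv c'p^js\pmod N$, with $c,c'$ bounded and prime to $p$. Then
$\gcd(r,N)$ and $\gcd(s,N)$ are bounded, and $|c|=|c'|$.
\end{lemma}
\begin{proof}
Both greatest common divisors divide $cc'\gcd(r,s,N)$, which is bounded.
For $z\in\F_Q^\times$ put $w=z^{Ic}$ and $y=z^{Is}$. Then $wC=C$, $w^s=y^c$
and $w^r=y^{c'p^j}$. If $y^c\ne1$ and $y^{c'}\ne1$, the points $x$ and $wx$
are distinct, and they have the same image exactly when
\begin{equation}\label{eq:collision}
 x^{r-s}=-\frac ba\cdot\frac{1-y^c}{(1-y^{c'})^{p^j}} .
\end{equation}
Here $y$ ranges over a subgroup of bounded index, and $x^{r-s}$ ranges over
a coset of such a subgroup. Detecting both conditions by characters leads
to boundedly many sums
\[
 \sum_y\eta(1-y^c)\,\overline\eta^{\,p^j}(1-y^{c'})\,\eta'(y).
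\]
Suppose $|c|\ne|c'|$. A primitive root of unity of order $\max(|c|,|c'|)$
is then a simple zero of exactly one of $1-y^c$ and $1-y^{c'}$. Weil's
bound \cite[Theorem~5.41]{LN97} states that a character of order $o>1$,
evaluated on a polynomial with $d$ distinct roots that is not a constant
times an $o$-th power, has sum at most $(d-1)\sqrt Q$ in absolute value.
Thus all our sums are $O(\sqrt Q)$ except the one with $\eta=\eta'=1$.
Hence \eqref{eq:collision} has a solution, contrary to injectivity.
\end{proof}

\subsection{Permutations given by binomials on cosets}

\begin{proof}[Proof of Theorem~\ref{thm:piecewise}]
Sufficiency is clear. For necessity take a sequence of permutations $f$
with $n\to\infty$; it is enough to prove the conclusion along a
subsequence. Let $I$ be the index of $U$. If $f$ is a monomial on a coset,
then by injectivity it maps that coset onto a coset of $U$. On the other
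cosets $C$ write $f(x)=a_Cx^{r_C}+b_Cx^{s_C}$. For $\kappa$ of order
$\gg N$, the character $\chi_\kappa$ sums to zero on every coset of $U$.
Hence the right sides of \eqref{eq:expansion}, added over the binomial
cosets, give zero. Call this relation $\mathcal R(\kappa)$.

\emph{The exponents on each coset.}
Choose $\theta_C\in A$ with $(s_C-r_C)\theta_C=M!/N$, and put
\[
 \alpha_C:=s_C\theta_C,\qquad \beta_C:=-r_C\theta_C .
\]
Then $\ord(\theta_C)\gg N$, $\alpha_C+\beta_C=M!/N$ and
$r_C\alpha_C+s_C\beta_C=0$. Apply Lemma~\ref{lem:clusters} with $P=2$ to
all the $\alpha_C$ and $\beta_C$; the resulting $m$ is bounded. If
$\alpha_C$ and $\beta_C$ are related, Lemma~\ref{lem:weil} shows that
$\alpha_C\pm p^j\beta_C$ has bounded order for some $j$ and some sign. It is
then killed by $m$.

We claim that $m\alpha_C$ is a conjugate of $-m\beta_C$ for every $C$. If
this fails for $C$, then for each fixed positive multiple $w$ of $m$ the
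pair $(w\alpha_C,w\beta_C)$ satisfies (i) or (ii) of
Lemma~\ref{lem:matching}. The pairs in $\mathcal R(wM!/N)$ have the form
$(w\alpha_{C'}+\gamma,w\beta_{C'}-\gamma)$ with $\gamma$ of bounded order.
Suppose that such a pair gives a product equivalent to
$G(w\alpha_C)G(w\beta_C)$. By Lemma~\ref{lem:matching}, the elements
$\alpha_{C'},\beta_{C'}$ differ from conjugates of $\alpha_C,\beta_C$, in
some order, by elements of bounded order. These differences are killed by
$m$, and therefore $\gamma=0$.

The equivalent terms thus have $\gamma=0$ and come from the cosets $C'$ for
which $m\alpha_{C'},m\beta_{C'}$ are conjugates of $m\alpha_C,m\beta_C$ in
some order. This set $\mathcal S$ of cosets contains $C$ and does not
depend on $w$. By \eqref{eq:basic} the products of Gauss sums in these
terms are equal. Theorem~\ref{thm:main} gives
\[
 \sum_{C'\in\mathcal S}
 \bigl(\overline{\chi_{\alpha_{C'}}}(a_{C'})\,
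       \overline{\chi_{\beta_{C'}}}(b_{C'})\bigr)^w=0
 \qquad(w=m,2m,\dots,Mm).
\]
But the first $M$ power sums of a nonempty list of at most $M$ nonzero
complex numbers cannot all vanish. This proves the claim.

\emph{Normalization.}
The claim gives $c(r_C-\tau_Cs_C)\equiv0\pmod N$, with $c\geqslant1$ bounded
and $\tau_C=p^{j_C}$. It follows that $\gcd(\tau_C-1,N)$ divides
$c\gcd(r_C-s_C,N)$ and is bounded. In particular $j_C\not\equiv0,n/2$
modulo $n$. Interchanging the two terms on $C$ if necessary, we may assume
$0<j_C<n/2$.

Now replace $U$ by a subgroup, still of bounded index $I$, such that
$I(r_C-\tau_Cs_C)\equiv0\pmod N$ for all $C$. On each binomial coset of the
new subgroup,
\[
 f(x)=z_Ch(x)^{\tau_C}+h(x),\qquad h(x):=b_Cx^{s_C},
\]
with a constant $z_C\ne0$. Since $f$ is injective, $\gcd(s_C,|U|)=1$. So
$h$ maps $C$ bijectively onto a coset $y_CU$. The terms of
$\mathcal R(\kappa)$ coming from $C$ now read
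\[
 \overline{\chi_\alpha}(z_C)\,
 \overline{\chi_{\tau_C\alpha+\beta}}(y_C)\,G(\alpha)G(\beta),\qquad
 \alpha+\beta=\kappa,\quad I(\tau_C\alpha+\beta)=0 .
\]

\emph{Comparison of the cosets.}
Let $\tau$ be one of the $\tau_C$. Take $1\leqslant w\leqslant I$ and
$\gamma\ne0$ with $I\gamma=0$, and put
\[
 \alpha:=w/N,\qquad \beta:=\gamma-\tau\alpha,\qquad \kappa:=\alpha+\beta .
\]
Then $\ord(\kappa)\gg N$. By Lemma~\ref{lem:matching}(iii), a term of
$\mathcal R(\kappa)$ equivalent to $G(\alpha)G(\beta)$ has entries
$p^i\alpha$ and $p^{i'}\beta$ in some order. Their sum is $\kappa$, so
\[
 Iw(p^i+\tau)\equiv Iw(1+p^{i'}\tau)\pmod N .
\]
Multiply by a power of $p$ so that the four exponents, reduced modulo $n$,
lie in $[0,3n/4]$. The congruence becomes an equality of integers, so the
exponents on the two sides agree as multisets modulo $n$. Since
$\tau\not\equiv1$, we get $i\equiv i'\equiv0\pmod n$.

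The pair $(\alpha,\beta)$ occurs for $C$ exactly when
$I(\tau_C-\tau)\alpha=0$, that is, when $\tau_C=\tau$. The pair
$(\beta,\alpha)$ would require $I(1-\tau\tau_C)\alpha=0$, which
\eqref{eq:gcd} and the normalization exclude. Theorem~\ref{thm:main}
therefore gives
\[
 \sum_{C:\ \tau_C=\tau}\omega(z_C)^w\,\overline{\chi_\gamma}(y_C)=0
 \qquad(1\leqslant w\leqslant I).
\]
Choose a value $z$ of $z_C$ occurring with $\tau_C=\tau$. By the
Vandermonde determinant,
\[
 \sum_{C:\ \tau_C=\tau,\ z_C=z}\overline{\chi_\gamma}(y_C)=0
\]
for every nontrivial character $\chi_\gamma$ of $\F_Q^\times/U$. The cosets
$y_CU$ in this nonempty sum thus cover $\F_Q^\times/U$ uniformly. There are
only $I$ cosets $C$ in all. Hence every coset is a binomial coset with
$\tau_C=\tau$ and $z_C=z$, and $h$, extended by $h(0)=0$, is a permutation.
Finally $L=zX^\tau+X$ induces $f\circ h^{-1}$, so it is a permutation.
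\end{proof}

\subsection{Single binomials}

\begin{proof}[Proof of Corollary~\ref{cor:binomial}]
If $r\equiv p^js\pmod N$, then $f=X^r+aX^s$ induces
$(X^{p^j}+aX)\circ X^s$. The other two conditions say that both factors are
permutations. It remains to prove the congruence for a sequence of
permutations $f$ with $n\to\infty$. Put $\alpha=s/N$ and $\beta=-r/N$.

We first show that $k=\ord(\alpha)$ exceeds $Q^{1/5}$. If $k=1$, then $f$
omits the value $a$. If $1<k\leqslant Q^{1/5}$, choose $u\ne0$ with
$u^s\ne1$. For nonzero $y,z$,
\[
 f(y^k)=y^{kr}+a,\qquad f(uz^k)=u^rz^{kr}+au^s .
\]
The integer $I=\gcd(kr,N)$ is at most $kM$. By the Jacobi sum estimate, the
equation $y^I-u^rz^I=a(u^s-1)$ has $Q+O(I^2\sqrt Q)$ solutions, and hence
one with $yz\ne0$. This contradicts injectivity. So $\alpha$ is large, and
by symmetry so is $\beta$.

Suppose that $\alpha$ and $\beta$ are unrelated. Let $m$ be given by
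Lemma~\ref{lem:clusters} for $\alpha,\beta$ and $P=2$. Apply
\eqref{eq:expansion} with $C=\F_Q^\times$ and $\kappa=m(\alpha+\beta)$. By
Theorem~\ref{thm:main}, the product $G(m\alpha)G(m\beta)$ is equivalent to
$G(m\alpha+\gamma)G(m\beta-\gamma)$ for some $\gamma\ne0$ of bounded order.
Thus all clusters of $(m\alpha,m\beta,-m\alpha-\gamma,-m\beta+\gamma)$ are
balanced.

The set $Z$ belonging to $m\alpha$ must meet the set of a member whose
coefficient has the opposite sign. That member is related to $\alpha$, so it
is $p^im\alpha$ or $-p^i(m\alpha+\gamma)$. By Lemma~\ref{lem:pairs} the two
coefficients have equal absolute value, and by \eqref{eq:meet} the member
equals $-m\alpha$. In the second case $(p^i-1)\alpha$ has bounded order. It
is then killed by $m$, which gives $\gamma=0$. So the first case holds, and
$(p^i+1)m\alpha=0$. Likewise $(p^{i'}+1)m\beta=0$ for some $i'$. By
\eqref{eq:gcd}, the order of $m(\alpha+\beta)$ is $O(Q^{3/4})$. This
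contradicts $\gcd(r-s,N)\leqslant M$.

Hence $\alpha$ and $\beta$ are related, and $f$ is admissible by
Lemma~\ref{lem:weil}. Theorem~\ref{thm:piecewise}, with $U=\F_Q^\times$,
gives $r\equiv p^js\pmod N$ for some $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:values}]
Take a sequence with $n,H\to\infty$. Then $\alpha=s/N$ and $\beta=-r/N$ are
unrelated. For $C=\F_Q^\times$ and $\kappa=\alpha+\beta$, the expansions
\eqref{eq:expansion} of the two binomials have the same value. The first
contains the product $G(\alpha)G(\beta)$.

No other term of the first expansion is equivalent to it. Indeed, by
Lemma~\ref{lem:matching}(i), this would give $\alpha+\gamma=p^i\alpha$ with
$\gamma\ne0$ of bounded order, contrary to \eqref{eq:gcd}. By
Theorem~\ref{thm:main}, the product is therefore equivalent to a term of
the second expansion. Apply Lemma~\ref{lem:matching}(i) again. After
interchanging $r'$ and $s'$ if necessary, that term belongs to a pair
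$(p^i\alpha,p^j\beta)$. The summation conditions in \eqref{eq:expansion}
read
\[
 r'p^i\alpha+s'p^j\beta=0,\qquad p^i\alpha+p^j\beta=\alpha+\beta ,
\]
and these are the two asserted congruences.
\end{proof}

\end{document}
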